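\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\PStr}{PStr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{\bf Finite groups acting on Albert division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
{\it We determine all finite groups that act faithfully, by automorphisms, on an Albert division algebra over a field of characteristic zero. We also determine all finite groups of norm similarities modulo scalars. The groups concerned are anisotropic of types $F_4$ and $E_6$, and the results are the exceptional counterparts of the theorems of Amitsur on division rings and of Shramov on Severi--Brauer surfaces. The answer consists of the subgroups of two explicit families in the first case and of three in the second. In each case all families but one are subject to a congruence condition, which comes from the Brauer group of a subfield of a cyclotomic field. As a consequence, the optimal Jordan constants are $9$ and $27$.}
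\end{abstract}

\section{\bf Introduction}
In this paper we classify the finite subgroups of the automorphism group $\Aut(A)$ and of the projective structure group $\PStr(A)=\Str(A)/k^*$, where $A$ runs through all Albert division algebras over all fields $k$ of characteristic zero.

The first answer is short enough to state here. By a {\bf balanced module} we mean a cyclic group $C=\Z/n$, with $3\nmid n$, together with a residue $d$ satisfying $d^2+d+1\equiv 0\pmod n$. We let $t\in\Z/3$ act on $C$ as multiplication by $d^t$. Let $C,C'$ be nontrivial balanced modules of coprime orders, given by $(n,d)$ and $(n',d')$. The pair is called {\bf admissible} if, possibly after interchanging $C$ and $C'$,
$$n\ \text{is a power of a prime}\ \ell,\ \text{and}\ d'\ \text{is congruent to a power of}\ \ell\ \text{modulo}\ n'.$$

\begin{theorem}\label{aut}
A finite group embeds in $\Aut(A)$, for some Albert division algebra $A$ over some field of characteristic zero, if and only if it embeds in one of the following groups:
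\begin{enumerate}
\item[(i)] $((C\times C)\rtimes\Z/3)\times(\Z/3)^2$, where $C$ is a balanced module and $\Z/3$ acts diagonally;
\item[(ii)] $(C\rtimes\Z/3)\times(C'\rtimes\Z/3)\times\Z/3$, where $(C,C')$ is an admissible pair.
\end{enumerate}
\end{theorem}

For $\PStr(A)$ there are three families (Theorem \ref{main}), and the Sylow $3$-subgroups need no longer be abelian. They have exponent dividing $3$ and order at most $3^6$. It follows that a finite subgroup of $\Aut(A)$, respectively of $\PStr(A)$, has an abelian normal subgroup of index dividing $9$, respectively $27$, and that neither bound can be lowered (Corollary \ref{jordan}).

\medskip\noindent
{\bf The associative case :} Herstein \cite{He} began the study of finite multiplicative subgroups of division rings, and Amitsur \cite{Am1} classified them. His list involves congruence conditions, which express that certain cyclic algebras over number fields are division algebras. Shramov \cite{Sh} classified the finite subgroups of $D^*/k^*$ for central division algebras $D$ of degree $3$ in characteristic zero, that is, the finite automorphism groups of nontrivial Severi--Brauer surfaces. They are the subgroups of the groups $(C\rtimes\Z/3)\times\Z/3$, with no condition on the balanced module $C$. The word ``balanced'' is his. Savelyeva \cite{Sa} and Sonina \cite{So} treated division algebras of other odd prime degrees.

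\medskip\noindent
{\bf The exceptional case :} For an Albert division algebra $A$, the group $\PStr(A)$ is the automorphism group of a form of the Cayley plane without rational points, so it plays the role of $D^*/k^*$. Shramov and Vologodsky \cite{SV} proved that an anisotropic reductive group over a perfect field containing all roots of unity has finite subgroups of bounded order. Without the hypothesis on roots of unity the orders are unbounded. As far as we know, the finite groups occurring in $\Aut(A)$ or $\PStr(A)$ had not been determined.

Our main step is to show that, after extending the base field, any finite subgroup centralizes the operator which grades a first Tits construction $J(D,\mu)$, with $D$ a division algebra. For this we restrict the types of centralizers by using extensions of degree prime to $3$. For groups of type $F_4$ this technique occurs in Thakur's paper \cite[Section 6]{T1}. The subgroup is then governed by three finite subgroups of $D^*/k^*$. The congruence conditions appear when these involve different cyclotomic subfields of $D$.

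\medskip\noindent
{\bf Structure of the paper :} Section 2 collects the facts that we quote. Section 3 defines the three families and states the classification for $\PStr(A)$. In Section 4 we produce the grading, and in Section 5 we compute the finite subgroups of its centralizer. Section 6 deals with the arithmetic conditions and completes the proofs.

\section{\bf Albert algebras}
All fields have characteristic zero, and $\omega$ denotes a fixed primitive cube root of unity. For the following facts we refer to \cite[Chapters VI, IX]{J} and \cite[Chapter IX]{KMRT}.

\medskip\noindent
{\bf The structure group :} Let $A$ be an Albert algebra over $k$ with cubic norm $\N$. It is a division algebra if and only if $\N$ is anisotropic. The group $\Str(A)$ consists of the linear bijections $g$ with $\N\circ g=\nu(g)\N$ for some $\nu(g)\in k^*$. The kernel $\Isom(A)$ of $\nu$ is the group of rational points of a simply connected group $\widetilde G$ of type $E_6$, whose center consists of the scalar cube roots of unity. If $G$ is the adjoint group, then $G(k)=\PStr(A)$. The stabilizer of $1$ in $\widetilde G$ is the automorphism group of $A$, which is of type $F_4$.

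Every $v$ with $\N(v)\neq0$ is the identity element of an isotope of $A$, whose norm is $\N(v)^{-1}\N$. Thus an isometry fixing $v$ is an automorphism of this isotope.

If $A$ is a division algebra, then $G$ is anisotropic, since a vector of nonzero weight for a cocharacter of $\widetilde G$ has norm zero.

\medskip\noindent
{\bf The first Tits construction :} For a central simple algebra $D$ of degree $3$ and $\mu\in k^*$, the Albert algebra $J(D,\mu)=D\oplus D\oplus D$ has identity $(1,0,0)$ and norm
$$\N(u_1,u_2,u_3)=\Nrd(u_1)+\mu\Nrd(u_2)+\mu^{-1}\Nrd(u_3)-\Trd(u_1u_2u_3).$$
It is a division algebra if and only if $\mu$ is not a reduced norm of $D$. An embedding of the Jordan algebra $D_+$ in an Albert algebra $A$ extends to an isomorphism $J(D,\mu)\simeq A$ for some $\mu$. The automorphisms of $J(D,\mu)$ fixing the first summand pointwise are the maps
\begin{equation}\label{fixD}
(u_1,u_2,u_3)\mapsto(u_1,u_2p,p^{-1}u_3),\qquad \Nrd(p)=1.
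\end{equation}
If $\omega\in k$, one of them is the {\bf grading operator}
$$\rho(u_1,u_2,u_3)=(u_1,\omega u_2,\omega^2u_3).$$

\medskip\noindent
{\bf Extensions of degree prime to $3$ :} A field is {\bf $3$-special} if its absolute Galois group is a pro-$3$ group. Such a field contains $\omega$, and its cubic extensions are cyclic. An Albert division algebra remains a division algebra over every finite extension of degree prime to $3$ (see \cite[Section 40]{KMRT}). Passing to the fixed field of a Sylow pro-$3$ subgroup, we may therefore assume that $k$ is $3$-special whenever we seek restrictions on a finite subgroup. Over a $3$-special field, every form of $M_3(\overline k)_+$ is of the form $D_+$. In particular this holds for every $9$-dimensional subalgebra of an Albert division algebra.

\medskip\noindent
{\bf Semisimple elements :} We use the following facts over $\overline k$.
\begin{enumerate}
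\item[(a)] In a simply connected semisimple group the centralizer of a semisimple element is connected \cite[II.3.9]{SS}.
\item[(b)] In a group of type $D_4$, $F_4$ or $E_6$, a finite abelian subgroup of order prime to $6$ lies in a maximal torus \cite[II.5.8]{SS}. The center of a semisimple subgroup of maximal rank has order of the form $2^a3^b$ \cite[I.4]{SS}.
\item[(c)] The connected centralizer of an element of order $3$ in the adjoint group of type $E_6$ has type
$$A_2^3,\quad D_4T_2,\quad A_5T_1,\quad D_5T_1\quad\text{or}\quad A_4A_1T_1,$$
where $T_i$ is a central torus of dimension $i$. The elements of the first type form one conjugacy class. This is read off from Kac coordinates \cite[Section 8.6]{K}.
\end{enumerate}

\medskip\noindent
{\bf Symbols :} Let $\omega\in k$. For $x,y\in k^*$, let $(x,y)\in\Br(k)$ be the class of the algebra with generators $i,j$ and relations $i^3=x$, $j^3=y$, $ji=\omega ij$. This is an alternating bilinear pairing on the $\F$-vector space $k^*/k^{*3}$, which we write additively. By a {\bf symbol form} we mean its composite with an $\F$-linear functional on the $3$-torsion of $\Br(k)$.

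\section{\bf Three families of finite groups}
If $(n,d)$ defines a balanced module, then $d$ has order $3$ modulo each prime factor of $n$. Replacing $d$ by $d^{-1}$ gives the {\bf opposite} module. Two balanced modules are {\bf compatible} if $d\equiv d'$ modulo $\gcd(n,n')$. By the Chinese remainder theorem, pairwise compatible modules embed in one balanced module whose order is the least common multiple of their orders. We call it their {\bf join}.

For a finite $\F$-vector space $R$ with an alternating form $\beta$, let $P(R,\beta)$ be the set $R\times\F$ with the product
$$(x,s)(y,t)=(x+y,\ s+t+\beta(x,y)).$$
This is a group of exponent $3$. Any central extension of $R$ by $\F$ with exponent $3$ and commutator form $\pm\beta$ is isomorphic to $P(R,\beta)$ over $R$, as one sees by lifting a basis of $R$.

\begin{definition}
A {\bf triangle} $\Delta$ consists of a finite $\F$-vector space $W$ with an alternating form $\langle\ ,\ \rangle$, three nondegenerate planes $V_1,V_2,V_3$ spanning $W$, nonzero vectors $v_r\in V_r$, and balanced modules $C_r$, for $r=1,2,3$. We put
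$$R=\{x=(x_1,x_2,x_3)\in V_1\times V_2\times V_3\mid x_1+x_2+x_3=0\},$$
$$\beta(x,y)=\sum_r\langle x_r,y_r\rangle,\qquad\lambda_r(x)=\langle v_r,x_r\rangle,$$
$$\Gamma(\Delta)=(C_1\times C_2\times C_3)\rtimes P(R,\beta),$$
where $(x,s)$ acts on $C_r$ through $\lambda_r(x)\in\Z/3$.
\end{definition}

Note that $\dim R=6-\dim W$. The group $\Gamma(\Delta)$ is unchanged if we renumber the indices. It is also unchanged if we replace $v_r$ by $-v_r$ and $C_r$ by its opposite. We call the latter operation a {\bf flip}.

Let $V$ be the plane with basis $e,f$ and $\langle e,f\rangle=1$. When $W=V_1=V_2=V_3=V$, we write $R_0,\beta_0$ for $R,\beta$, and we put $P_0=P(R_0,\beta_0)$. This group has order $3^5$.

\medskip\noindent
{\bf The first family :} Let $C$ be a balanced module. Take $W=V$, $v_1=v_2=v_3=e$ and $C_1=C_2=C_3=C$. The cyclic shift of the indices acts on $C^3$ and on $R_0$, and it acts on $P_0$ through the first coordinate. Put
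$$\Gamma_{\rm I}(C)=(C^3\rtimes P_0)\rtimes\Z/3 .$$
Its order is $3^6|C|^3$.

\medskip\noindent
{\bf The second family :} Let $(C,C')$ be an admissible pair. Take $W=V$, $(v_1,v_2,v_3)=(e,e,f)$ and $(C_1,C_2,C_3)=(C,C,C')$. This gives a group
$$\Gamma_{\rm II}(C,C')=(C\times C\times C')\rtimes P_0$$
of order $3^5|C|^2|C'|$.

\medskip\noindent
{\bf Admissible matrices :} Let $C_1,\dots,C_m$ be nontrivial balanced modules of pairwise coprime orders, given by $(n_r,d_r)$. Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\Pi=\F^m$. If $n_r$ is a power of a prime $\ell$, put
$$\Pi_r=\{t\in\Pi\mid t_r=0,\ \text{and for some}\ h\geq0,\ \ d_s^{t_s}\equiv\ell^h\ ({\rm mod}\ n_s)\ \text{for all}\ s\neq r\}.$$
Otherwise put $\Pi_r=0$. Each $\Pi_r$ is a cyclic subgroup of $\Pi$. Let $\Omega(C_1,\dots,C_m)$ be the span in $\Lambda^2\Pi$ of the elements $\varepsilon_r\wedge t$ with $t\in\Pi_r$. We regard its elements as alternating $m\times m$ matrices. A pair $(C,C')$ is admissible exactly when $\Omega(C,C')\neq0$.

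\medskip\noindent
{\bf The third family :} Let $C_1,C_2,C_3$ be nontrivial balanced modules of pairwise coprime orders, and let $0\neq\theta\in\Omega(C_1,C_2,C_3)$. Let $S\subset\{1,2,3\}$ be the set of indices of the nonzero rows of $\theta$, so that $|S|$ is $2$ or $3$. Let $\beta=(\beta_{rs})$ be an alternating form on $\F^S$ such that
\begin{equation}\label{cond}
|S|+\sum_{r,s\in S,\ r<s}\beta_{rs}\theta_{rs}=0\quad\text{in}\ \F .
\end{equation}
The third family consists of the groups
$$\Gamma_{\rm III}=(C_1\times C_2\times C_3)\rtimes P(\F^S,\beta).$$
Here $\F^S$ acts on $C_r$ through its $r$-th coordinate if $r\in S$, and trivially otherwise.

\begin{theorem}\label{main}
A finite group embeds in $\PStr(A)$, for some Albert division algebra $A$ over some field of characteristic zero, if and only if it embeds in a group of one of these three families.
\end{theorem}

We shall need two lemmas of linear algebra. Write $\lambda_r^0(x)=\langle e,x_r\rangle$ for $x\in R_0$.

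\begin{lemma}\label{fold}
For every triangle there is a linear map $\phi:W\to V$ which restricts to an isometry on each $V_r$. It induces an embedding of $(R,\beta)$ in $(R_0,\beta_0)$. If $\dim W\leq3$, we can take $\phi$ to preserve the form on all of $W$.
\end{lemma}
\begin{proof}
If $\dim W\leq3$, divide by the radical. Suppose $\dim W\geq4$. Let $p_r=x\wedge y\in\Lambda^2W$, where $x,y\in V_r$ and $\langle x,y\rangle=1$. There are at most nine bivectors $q=\sum c_rp_r$ with $\sum c_r=1$, and none is zero, since the form takes the value $1$ on each. For each $q$ the space $\{w\mid w\wedge q=0\}$ has dimension at most $2$. As $9\cdot8<3^4-1$, there is a vector $w$ with $w\wedge q\neq0$ for all these $q$.

All the $q$ then have nonzero image in $\Lambda^2(W/\F w)$. In other words, every linear relation between the images of the $p_r$ has coefficient sum zero. Hence $W/\F w$ carries an alternating form taking the value $1$ on each of these images. For this form the projection is an isometry on each $V_r$, and we conclude by induction.
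\end{proof}

\begin{lemma}\label{small}
Let $R$ be an $\F$-space of dimension at most $2$ with an alternating form $\beta$. Let $b_1,b_2,b_3$ be linear forms on $R$, not all equal, with sum zero. Then $(R,\beta)$ embeds in $(R_0,\beta_0)$ in such a way that $\lambda^0_r$ restricts to $b_r$.
\end{lemma}
\begin{proof}
Let $U\subset\F^3$ be the plane of vectors with coordinate sum zero. Writing $x_r=a_re+b_rf$ identifies $R_0$ with $U\times U$, and $\beta_0((a,b),(a',b'))=a\cdot b'-b\cdot a'$. The vector $\delta=(1,1,1)\in U$ is orthogonal to $U$, and $u\cdot u\neq0$ for $u\in U\setminus\F\delta$.

Consider the given map $b:R\to U$. Choose $x\in R$ with $u=b(x)\notin\F\delta$, and send $x$ to $(0,u)$. If $\dim R=2$, complete $x$ to a basis $x,y$, and send $y$ to $(\delta+cu,b(y))$, where $-c\,(u\cdot u)=\beta(x,y)$. This map is injective and has the required properties.
\end{proof}

\section{\bf Finite groups centralize a grading}
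Throughout this section $k$ is $3$-special and $A$ is an Albert division algebra over $k$.

\begin{lemma}\label{isom}
\begin{enumerate}
\item[(i)] If $g\in\Isom(A)$ has prime order $\ell\neq3$, then $\ell\equiv1\pmod3$.
\item[(ii)] If $g\in\Isom(A)$ normalizes an elementary abelian $3$-subgroup $E$ of $\Isom(A)$, then $g$ centralizes $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise $k$ contains the $\ell$-th roots of unity, and $g$ has an eigenvector $v$ with eigenvalue $\zeta\neq1$. Then $\N(v)=\zeta^3\N(v)$, so $\N(v)=0$, which is impossible.

(ii) The group $E$ is diagonalizable over $k$, and $g$ permutes its weight spaces. Suppose that $v\neq0$ has weight $\chi$ and $gv$ has weight $\chi'\neq\chi$. The mixed terms in the expansion of $\N(v-gv)$ vanish, because $\N$ is $E$-invariant and the characters $\chi^2\chi'$ and $\chi\chi'^2$ are nontrivial. So $\N(v-gv)=\N(v)-\N(gv)=0$, which is impossible. Hence $g$ preserves every weight space.
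\end{proof}

\begin{proposition}\label{complement}
Every finite subgroup $\Gamma$ of $\PStr(A)$ has the form $M\rtimes P$, where $P$ is a $3$-group and $M$ is abelian of order prime to $30$.
\end{proposition}
\begin{proof}
The multiplier induces a homomorphism $\PStr(A)\to k^*/k^{*3}$ with kernel $\Isom(A)/\langle\omega\rangle$. Let $\Gamma_0$ be its kernel on $\Gamma$, and let $\widetilde\Gamma_0\subset\Isom(A)$ be the preimage of $\Gamma_0$.

Let $Q$ be a $3$-subgroup of $\widetilde\Gamma_0$, normalized by an element $g\in\widetilde\Gamma_0$ of order prime to $3$. By \cite[Theorem 5.3.13]{Go}, $Q$ has a characteristic subgroup $Q_1$, of class at most $2$ and exponent dividing $3$, on which every nontrivial automorphism of $Q$ of order prime to $3$ acts nontrivially. For $x\in Q_1$, the subgroup generated by $x$ and the center of $Q_1$ is elementary abelian and normal in $Q_1$. By Lemma \ref{isom}(ii) it is central, so $Q_1$ is abelian. By the same lemma $g$ centralizes $Q_1$, and hence $Q$.

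Frobenius' criterion \cite[Theorem 7.4.5]{Go} now shows that $\widetilde\Gamma_0$ has a normal $3$-complement $M$. It maps isomorphically onto a characteristic subgroup of $\Gamma_0$, which is a normal $3$-complement in $\Gamma$. By Lemma \ref{isom}(i), $|M|$ is prime to $30$.

Suppose $M$ is not abelian. A minimal nonabelian subgroup of $M$ is solvable \cite{MM}, so it is generated by an abelian normal subgroup $M_1$ and one more element $g$. By fact (b), $M_1$ lies in a maximal torus $T$ of $\widetilde G$ over $\overline k$. The tori $T$ and $gTg^{-1}$ are conjugate in the centralizer of $M_1$. Therefore $g$ acts on $M_1$ as some element of the Weyl group does. The Weyl group has order $2^7\cdot3^4\cdot5$, which is prime to the order of $g$. So $g$ centralizes $M_1$, a contradiction.
\end{proof}

The next lemma supplies fixed points.

\begin{lemma}\label{fixed}
Let $\Gamma=M\rtimes P$ be as in Proposition \ref{complement}. Suppose $\Gamma$ acts by $k$-automorphisms on an adjoint $k$-group $Y$ of type $D_4$, $F_4$ or $E_6$. Then $\Gamma$ fixes an element of order $3$ in $Y(k)$.
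\end{lemma}
\begin{proof}
We may assume that the action is faithful. It is enough to find a nontrivial $k$-torus $T\subset Y$ which is stable under $P$ and fixed pointwise by $M$. Indeed, $P\times\Gal(\overline k/k)$ then acts on the nonzero $\F$-space $T(\overline k)[3]$ through a finite $3$-group, and so fixes a nonzero vector.

Suppose $M\neq1$. The outer automorphism group has order dividing $6$, so $M\subset Y(k)$. By fact (b), $M$ is a central subgroup of the reductive group $Z_Y(M)^\circ$, and this group is not semisimple. Its connected center is the required torus.

Suppose $M=1$. If the normal subgroup $P\cap Y(k)$ of $P$ is nontrivial, it contains a central element of $P$ of order $3$, and we are done. Otherwise $|P|\leq3$. Then $P$ stabilizes a Borel subgroup and a maximal torus in it over $\overline k$, and fixes the sum of the positive coroots. So the reductive group $(Y^P)^\circ$ is nontrivial, and we take a maximal $k$-torus in it.
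\end{proof}

\begin{theorem}\label{grading}
Let $\Gamma$ be a finite subgroup of $\PStr(A)$. There are an extension $L/k$ of degree $1$ or $3$, a central division algebra $D$ of degree $3$ over $L$, a scalar $\mu\in L^*$, and a norm similarity $A_L\to J(D,\mu)$ which carries $\Gamma$ into the centralizer of $\rho$ in $\PStr(J(D,\mu))$.

If $\Gamma\subset\Aut(A)$, we can take $L=k$ and take the similarity to be an isomorphism of algebras.
\end{theorem}

We do not assert that $J(D,\mu)$ is a division algebra when $L\neq k$.

\begin{proof}
Lemma \ref{fixed} gives an element $y\in G(k)$ of order $3$ centralized by $\Gamma$. Let $Z$ be the identity component of the preimage of $Z_G(y)$ in $\widetilde G$. It is anisotropic and stable under $\Gamma$. One-dimensional $k$-tori are split, so by fact (c) the type of $Z$ is $D_4T_2$ or $A_2^3$. We shall obtain an isometry $z$ of $A_L$ of order $3$, centralized by $\Gamma$ modulo scalars.

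{\it Type $D_4T_2$.} Apply Lemma \ref{fixed} to the adjoint quotient of the derived group $Z'$ of $Z$. The center of $Z'$ is a $2$-group, so the resulting element has a unique lift $z\in Z'(\overline k)$ of order $3$. By uniqueness $z$ is rational and fixed by $\Gamma$. It is not central in $Z'$, hence not a scalar. Put $L=k$.

Multiplying $z$ by a power of $\omega$ and passing to an isotope, we may assume that $z$ is an automorphism of $A$. Let $v$ be an eigenvector with eigenvalue $\omega^{\pm1}$. The operator $U_v$ is bijective and satisfies $zU_vz^{-1}=U_{zv}=\omega^{\pm2}U_v$. So it permutes the three eigenspaces of $z$ cyclically. The fixed subalgebra therefore has dimension $9$, and equals $D_+$ for a division algebra $D$.

{\it Type $A_2^3$.} Let $g\in\Str(A)$ represent $y$. Put $L=k(c)$, where $c^3=\nu(g)$, and put $z=c^{-1}g$. On the split algebra $J(M_3(\overline k),1)$ the operator $\rho$ commutes with the action
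\begin{equation}\label{ga}
g_a(u_1,u_2,u_3)=(a_1u_1a_2^{-1},\ a_2u_2a_3^{-1},\ a_3u_3a_1^{-1})
\end{equation}
of ${\rm SL}_3^3$. By fact (c), $z$ is conjugate over $\overline k$ to $\omega^h\rho$ for some $h$. Thus $z$ has order $3$, and on each eigenspace $\N$ becomes a nonzero multiple of the determinant. Passing to an isotope of $A_L$, we may assume that $z$ is an automorphism with fixed subalgebra $D_+$, where $D$ is central simple of degree $3$ over $L$. If $L=k$, then $D$ is a division algebra, because $\N$ is anisotropic.

In both cases we can now identify our algebra with some $J(D,\mu)$, and $z$ has the form (\ref{fixD}) with $p^3=1$. If $p$ were not a scalar, it would have the eigenvalues $1,\omega,\omega^2$, and $z$ would fix vectors outside $D_+$. Hence $z=\rho^{\pm1}$.

It remains to show that $D$ is a division algebra when $L\neq k$. A generator of $\Gal(L/k)$ multiplies $z=c^{-1}g$ by $\omega^{\pm1}$, and so permutes its three eigenspaces cyclically. Each simple factor of $Z$ acts trivially on exactly one eigenspace. So the simply connected cover of $Z$ is a Weil restriction $R_{L/k}(Z_1)$, and by (\ref{ga}) we have $Z_1\simeq{\bf SL}_1(D)$. Since $Z$ is anisotropic over $k$, the group $Z_1$ is anisotropic over $L$. Thus $D$ is a division algebra.

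If $\Gamma\subset\Aut(A)$, apply Lemma \ref{fixed} to the automorphism group of $A$ instead. It gives an automorphism $z$ of order $3$ commuting with $\Gamma$. The arguments with $U_v$ and $p$ apply to this $z$, with no change of field or isotope.
\end{proof}

\section{\bf The centralizer of a grading}
In this section $\omega\in k$, $D$ is a central division algebra of degree $3$ over $k$, and $\mu\in k^*$ is arbitrary. Indices are read modulo $3$. We often use that $\Nrd(a)=a^3$ if $a\in D$ and $a^3\in k$.

\medskip\noindent
{\bf Similarities respecting the grading :} Let $H\subset\PStr(J(D,\mu))$ be the image of the group of similarities commuting with $\rho$. The map
$$\sigma(u_1,u_2,u_3)=(u_3,u_1,\mu u_2)$$
is a similarity with multiplier $\mu$, and it satisfies $\sigma^3=\mu$ and $\sigma\rho\sigma^{-1}=\omega^2\rho$. Hence the centralizer of $\rho$ in $\PStr(J(D,\mu))$ is $H\rtimes\langle\sigma\rangle$. Define $g_a$ by (\ref{ga}) for all $a\in(D^*)^3$. Then $\sigma g_{(a_1,a_2,a_3)}\sigma^{-1}=g_{(a_3,a_1,a_2)}$.

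The similarities preserving $D_+$ are known (see \cite[Section 4]{T2}). We need the following form of their description.

\begin{lemma}\label{H}
There is an exact sequence
$$1\to\langle\rho\rangle\to H\to\{a\in(D^*/k^*)^3\mid\Nrd(a_1a_2a_3)\in k^{*3}\}\to1 .$$
An element over $a$ is represented by $sg_a$, where $s$ is a scalar on each summand.
\end{lemma}
\begin{proof}
By facts (a) and (c), a similarity commuting with $\rho$ is, over $\overline k$, a scalar multiple of some $g_a$. It determines the $a_r$ up to scalars. If it is defined over $k$, it therefore has the form $sg_a$ with $a\in(D^*)^3$ and $s=(s_1,s_2,s_3)\in(k^*)^3$.

Put $N_r=\Nrd(a_r)$. The map $sg_a$ is a similarity if and only if
\begin{equation}\label{sim}
s_r^3N_r/N_{r+1}=s_1s_2s_3\qquad(r=1,2,3).
\end{equation}
These equations give $N_1N_2N_3=(N_2s_2/s_1)^3$. Conversely, if $N_1N_2N_3=c^3$, they are solved by $s=(1,c/N_2,N_1/c)$. For $a=(1,1,1)$, the solutions are the scalar multiples of the powers of $\rho$.
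\end{proof}

\medskip\noindent
{\bf Finite subgroups of $D^*/k^*$ :} Call a subgroup of $D^*/k^*$ {\bf standard} if it is generated by the classes of elements $\zeta,i,j\in D^*$ such that
$$i^3,j^3\in k^*,\qquad ji=\omega ij,\qquad\zeta\in k(i),\qquad j\zeta j^{-1}=\zeta^d,$$
where $\zeta$ is a root of unity of order $n$ and $(n,d)$ defines a balanced module $C$. Such a subgroup is $C\rtimes\langle i,j\rangle$, with $\langle i,j\rangle\simeq\F^2$ and $\Nrd(\zeta)=1$. The next lemma is a version of Shramov's theorem \cite{Sh} in which the generators are specified.

\begin{lemma}\label{standard}
Let $k$ be $3$-special. Every finite subgroup $F$ of $D^*/k^*$ lies in a standard subgroup. An element of $D^*/k^*$ of $3$-power order whose reduced norm is a cube is trivial.
\end{lemma}
\begin{proof}
Let $F_0$ be the kernel of $\Nrd:F\to k^*/k^{*3}$. Its preimage in ${\rm SL}_1(D)$ is finite. This preimage has no element of order $2$, since $\Nrd(-1)=-1$. Its elements of order $3$ are $\omega^{\pm1}$. It has no element $a$ of order $9$, since we would have $\Nrd(a)=a^3\neq1$. So it equals $\langle\omega\rangle\times C$, with $C\simeq F_0$ of order prime to $6$. This proves the last assertion.

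The group $C$ has a faithful representation of degree $3$ over $\overline k$, and its irreducible degrees divide $|C|$. So $C$ is abelian. It then lies in a field and is cyclic, say $C=\langle\zeta\rangle$. Also $F/F_0$ is an elementary abelian $3$-group.

The group $F$ normalizes a cubic subfield $K$ of $D$. If $C\neq1$, take $K=k(\zeta)$. If $C=1\neq F$, then $F$ is abelian, and we take the field generated by a representative of a nontrivial element. If $F=1$, take any cubic subfield. Write $K=k(i)$ with $i^3\in k$. The class of $i$ commutes with $F$, so we may assume that it lies in $F$. This does not change $C$.

Let $Q$ be a Sylow $3$-subgroup of $F$. It is elementary abelian and contains $i$. Taking commutators with $i$ in $D^*$ gives a homomorphism $Q\to\langle\omega\rangle$, whose kernel is $\langle i\rangle$ by Kummer theory. Choose $j$ with $ji=\omega ij$, taking it from $Q$ if $Q\neq\langle i\rangle$ and from the Skolem--Noether theorem otherwise. Then $j^3$ is central and $F\subset\langle\zeta,i,j\rangle$. Finally $j\zeta j^{-1}=\zeta^d$ for some $d$, and $1=\Nrd(\zeta)=\zeta^{1+d+d^2}$.
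\end{proof}

We say that $v\in k^*/k^{*3}$ {\bf represents} a nontrivial balanced module $(n,d)$ if $k(\sqrt[3]v)=k(\zeta_n)$ is a cubic extension and its automorphism $\sqrt[3]v\mapsto\omega\sqrt[3]v$ sends $\zeta_n$ to $\zeta_n^d$. In that case $k(\sqrt[3]v)=k(\zeta_\ell)$ for each prime $\ell\mid n$, and $-v$ represents the opposite module. Consequently,
\begin{equation}\label{classes}
\begin{array}{l}
\text{modules represented by the same class are compatible, and}\\
\text{modules represented by independent classes have coprime orders.}
\end{array}
\end{equation}

Let $F_r=\langle\zeta_r,i_r,j_r\rangle$, for $r=1,2,3$, be standard subgroups. They define a triangle $\Delta$ as follows. Choose a symbol form $\langle\ ,\ \rangle$ coming from a functional which sends $[D]$ to $1$. Let $v_r$ and $w_r$ be the classes of $i_r^3$ and $j_r^3$ in $k^*/k^{*3}$. Since $(v_r,w_r)=[D]$, they span a nondegenerate plane $V_r$. Put $W=V_1+V_2+V_3$ and $C_r=\langle\zeta_r\rangle$. If $C_r\neq1$, it is represented by $v_r$.

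\begin{proposition}\label{triangle}
The subgroup $\widehat\Gamma$ of $H$ consisting of the elements over $F_1\times F_2\times F_3$ is isomorphic to $\Gamma(\Delta)$.
\end{proposition}
\begin{proof}
The reduced norm identifies $\langle i_r,j_r\rangle$ with $V_r$. By Lemma \ref{H}, $\widehat\Gamma$ is a central extension of $(C_1\times C_2\times C_3)\rtimes R$ by $\langle\rho\rangle$. The element $i_r^pj_r^q$ acts on $C_r$ through $q=\langle v_r,pv_r+qw_r\rangle$, as required. The group $\prod C_r$ has order prime to $3$, so it lifts to a normal subgroup of $\widehat\Gamma$. It remains to identify the preimage $P$ of $R$.

If $sg_a$ represents an element of $P$, then $a_r^3=N_r$, and (\ref{sim}) shows that $(sg_a)^3$ is a scalar. So $P$ has exponent $3$. Let $a,a'$ correspond to $x,x'\in R$. Then $a'_ra_r=\omega^{c_r}a_ra'_r$, where $c_r=\langle x_r,x'_r\rangle$. The commutator of $g_{a'}$ and $g_a$ acts on the $r$-th summand by $\omega^{c_r-c_{r+1}}$. Modulo scalars it is
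$$\rho^{\,2c_2-c_1-c_3}=\rho^{-\beta(x,x')}.$$
Hence $P\simeq P(R,\beta)$ over $R$.
\end{proof}

\begin{proposition}\label{shift}
\begin{enumerate}
\item[(i)] If $D^*/k^*$ has a standard subgroup with module $C$, then $\Gamma_{\rm I}(C)$ embeds in $H\rtimes\langle\sigma\rangle$.
\item[(ii)] If $k$ is $3$-special, every finite subgroup $\Gamma$ of $H\rtimes\langle\sigma\rangle$ not contained in $H$ embeds in some $\Gamma_{\rm I}(C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (ii) first. Choose $\tau\in\Gamma\cap H\sigma$ of $3$-power order, represented by $sg_h\sigma$. Then
\begin{equation}\label{tau}
\tau g_a\tau^{-1}=g_{a'},\qquad a'_r=h_ra_{r-1}h_r^{-1}.
\end{equation}
The components of $\tau^3\in H$ are the classes of $h_rh_{r-1}h_{r-2}$. They have $3$-power order and their reduced norms are cubes, so they are trivial by Lemma \ref{standard}. Thus $(sg_h\sigma)^3$ is a scalar on each summand. It commutes with $sg_h\sigma$, which permutes the summands, so it is a scalar. Hence $\tau^3=1$.

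Choose a standard subgroup $F_1=\langle\zeta_1,i_1,j_1\rangle$ containing the first projection of $\Gamma\cap H$. Conjugate its generators by $h_2$ to obtain $F_2$, and conjugate these by $h_3$ to obtain $F_3$. Conjugation by $h_1$ returns us to the generators of $F_1$. By (\ref{tau}), the group $\widehat\Gamma$ of Proposition \ref{triangle} is normalized by $\tau$ and contains $\Gamma\cap H$. So $\Gamma\subset\widehat\Gamma\rtimes\langle\tau\rangle$.

Conjugation preserves reduced norms, so $\widehat\Gamma\simeq C^3\rtimes P_0$, with all $v_r$ equal to $e$. The element $\tau$ shifts the factors of $C^3$, stabilizes $P_0$, fixes $\rho$, and induces the shift $\pi$ on $R_0$. So it acts on $P_0$ by
$$(x,t)\mapsto(\pi x,\ t+\kappa(x))$$
for a linear form $\kappa$. If $\pi x=x$, then $x$ corresponds to a triple $a_r=i_r^pj_r^q$, with $p,q$ independent of $r$. The map $g_a$ is then an isometry, and it commutes with $\tau$ by (\ref{tau}). Hence $\kappa$ vanishes on the kernel of $\pi-1$, and $\kappa=\kappa'\circ(\pi-1)$ for a linear form $\kappa'$. After the change of coordinates $(x,t)\mapsto(x,t-\kappa'(x))$ we have $\kappa=0$. Therefore $\widehat\Gamma\rtimes\langle\tau\rangle\simeq\Gamma_{\rm I}(C)$.

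The same construction, with $\tau=\sigma$ and with $F_1$ the given standard subgroup, proves (i).
\end{proof}

\section{\bf The classification}
\noindent
{\bf Cyclotomic symbols :} We first determine the values that a symbol form can take on classes representing balanced modules.

\begin{proposition}\label{arith}
Let $C_1,\dots,C_m$ be nontrivial balanced modules of pairwise coprime orders, and put $\Omega=\Omega(C_1,\dots,C_m)$.
\begin{enumerate}
\item[(i)] Let $\omega\in k$, and let $v_r\in k^*/k^{*3}$ represent $C_r$. For every symbol form, the matrix $\theta=(\langle v_r,v_s\rangle)$ lies in $\Omega$. If $m=3$ and the $v_r$ are pairwise independent but span only a plane, then $\theta=0$.
\item[(ii)] There is a number field $k_0\ni\omega$, with linearly independent classes $v_r$ representing the $C_r$, over which every $\theta\in\Omega$ arises from a symbol form.
\end{enumerate}
\end{proposition}
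\begin{proof}
Let $n=n_1\cdots n_m$ and $E=\Q(\omega,\zeta_n)$. Embed $\Pi=\F^m$ in $\Gal(E/\Q(\omega))=(\Z/n)^*$ by $t\mapsto(d_r^{t_r})_r$, and put $k_0=E^\Pi$. By Kummer theory, the $r$-th coordinate of $\Pi$ corresponds to a class $v_r$ over $k_0$. These classes are independent, and $v_r$ represents $C_r$.

Unramified primes have cyclic decomposition groups, and $E/k_0$ is unramified outside $n$. Let $\ell$ be a prime dividing $n_r$, with $\ell^a$ the exact power dividing $n$. The prime $\ell$ splits in $\Q(\omega)$. Its inertia group in $(\Z/n)^*$ is the factor $(\Z/\ell^a)^*$. Its decomposition group is the product of this factor and the subgroup of $(\Z/(n/\ell^a))^*$ generated by $\ell$. The inertia group meets $\Pi$ trivially unless $n_r=\ell^a$. In that case the decomposition group meets $\Pi$ in $\F\varepsilon_r\oplus\Pi_r$. Thus the noncyclic decomposition groups of $E/k_0$ are exactly the planes $\F\varepsilon_r\oplus\Pi_r$ with $\Pi_r\neq0$.

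Let $\Pi'\subset\Pi$ be a subgroup, and let $\mathfrak p$ be a place of $k_1=E^{\Pi'}$. Consider the matrix of local invariants ${\rm inv}_{\mathfrak p}(v_r,v_s)$, with $\frac13\Z/\Z$ identified with $\F$. If the decomposition group of $\mathfrak p$ is cyclic, the $v_r$ span at most a line in $k_{1,\mathfrak p}^*/k_{1,\mathfrak p}^{*3}$, and the matrix is zero. Otherwise the decomposition group is one of the above planes, and that plane is contained in $\Pi'$. Then $\mathfrak p\nmid3$, the space $k_{1,\mathfrak p}^*/k_{1,\mathfrak p}^{*3}$ has dimension $2$, and it is the dual of the decomposition group. The Hilbert symbol is nondegenerate, so the matrix is a generator of $\varepsilon_r\wedge\Pi_r$.

The Brauer group of a number field injects into the sum of the local Brauer groups. So on the finite span of the symbols $(v_r,v_s)$, every functional is a linear combination of local invariants. The matrices arising over $k_1$ therefore form the span of those $\varepsilon_r\wedge\Pi_r$ for which $\F\varepsilon_r\oplus\Pi_r\subset\Pi'$. Taking $\Pi'=\Pi$ proves (ii).

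In (i), the image $\Pi'$ of $\Gal(kE/k)$ in $\Gal(E/\Q(\omega))$ lies in $\Pi$. The field $k$ contains $k_1=E^{\Pi'}$, and the given $v_r$ are the images of the classes constructed above. Hence $\theta\in\Omega$. If there is a relation $\pm v_1\pm v_2\pm v_3=0$, then $\Pi'$ contains no $\varepsilon_r$, and so $\theta=0$.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{main}, necessity :} We may assume that $k$ is $3$-special. By Theorem \ref{grading}, our group embeds in $H\rtimes\langle\sigma\rangle$ over a $3$-special field. By Proposition \ref{shift}, we may assume that it lies in $H$. By Lemma \ref{standard} and Proposition \ref{triangle}, it then embeds in $\Gamma(\Delta)$, where $\Delta$ is the triangle of three standard subgroups.

Let $I=\{r\mid C_r\neq1\}$. After flips, any two of the $v_r$ with $r\in I$ are equal or independent. Let $\theta=(\langle v_r,v_s\rangle)_{r,s\in I}$, and let $\phi$ be as in Lemma \ref{fold}. We use the following consequence of (\ref{classes}).

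\smallskip
$(*)$ {\it Suppose $(R,\beta)$ is embedded in $(R_0,\beta_0)$, and $\lambda_r=\pm\lambda^0_{s(r)}$ on $R$ for each $r\in I$. Suppose that distinct indices with the same $v_r$ have the same sign and different values of $s(r)$. Then $\Gamma(\Delta)$ embeds in some $\Gamma_{\rm I}(C)$.}
\smallskip

Indeed, flip the indices with a minus sign. The modules $C_r$ are still pairwise compatible. Let $C$ be their join, and put $C_r$ in the factor of $C^3$ with index $s(r)$. Modules put in the same factor have coprime orders, so this gives an embedding.

\smallskip
{\it Case 1: the $v_r$ with $r\in I$ take at most one value.} We can arrange that $\phi$ sends this value to $e$. Then $(*)$ applies with $s(r)=r$.

\smallskip
{\it Case 2: they take exactly two values $v,v'$, and $\langle v,v'\rangle\neq0$.} We may assume that $3\in I$, that $v_3=v'$, and that the other indices in $I$ give $v$. Let $C$ be the join of $C_1$ and $C_2$. By Proposition \ref{arith}, the pair $(C,C_3)$ is admissible. Arrange that $\phi(v)=e$. If $\phi(v')=\pm e$, then $(*)$ applies. Otherwise a flip and an isometry of $V$ fixing $e$ make $\phi(v')=f$, and $\Gamma(\Delta)$ embeds in a group of the second family.

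\smallskip
{\it Case 3: they take exactly two values $v,v'$, with $\langle v,v'\rangle=0$, and $|I|=3$.} We may assume that $v_1=v_2=v$, $v_3=v'$ and $\phi(v)=e$. On $R$ we then have $\lambda_1^0=\lambda_1$, $\lambda_2^0=\lambda_2$ and
$$\lambda_3^0(x)=-\lambda_1(x)-\lambda_2(x)=\langle v,x_3\rangle .$$
The form $\langle v,\cdot\rangle$ on $V_3$ vanishes at $v'$, so $\lambda_3^0=c\lambda_3$ for some $c\in\F$. If $c\neq0$, then $(*)$ applies.

If $c=0$, then $\lambda_3^0=0$ and $\lambda_2=-\lambda_1$. Now $\lambda_1(x)=0$ implies $x_1,x_2\in\F v$, hence $x_3\in\F v$, and hence $\lambda_3(x)=0$. So $\lambda_3$ equals $\lambda_3^0=0$ or $\pm\lambda_1^0$, and $(*)$ applies again.

\smallskip
In the remaining cases the $v_r$ with $r\in I$ are pairwise independent. Moreover either $|I|=3$, or $|I|=2$ and $\theta=0$.

We make one computation for $|I|=3$. Suppose that $X^r\in R$ satisfies $\lambda_r(X^r)=1$ and $\lambda_s(X^r)=0$ for $s\neq r$. Then there are scalars $m_{rs}$ such that the components of $X^r$ are
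\begin{equation}\label{X}
X^r_s=-m_{rs}v_s\quad(s\neq r),\qquad X^r_r=\sum_{s\neq r}m_{rs}v_s .
\end{equation}
Whenever the vectors in question exist, we obtain
\begin{equation}\label{m}
\sum_{s\neq r}m_{rs}\theta_{rs}=1,\qquad\beta(X^r,X^s)=m_{sr}-m_{rs}.
\end{equation}
In particular the $r$-th row of $\theta$ is nonzero. If $X^r$ exists for every $r$ in the set $S$ of nonzero rows, then summing the first equation over $S$ gives (\ref{cond}), with $\beta_{rs}=\beta(X^r,X^s)$.

\smallskip
{\it Case 4: $\dim W\leq3$.} If $\theta=0$, the vectors $\phi(v_r)$ with $r\in I$ are pairwise orthogonal. They lie on one line, and $(*)$ applies.

If $\theta\neq0$, then $|I|=3$. By Proposition \ref{arith}, $\theta\in\Omega(C_1,C_2,C_3)$ and the $v_r$ are independent. So $\dim W=\dim R=3$, and $(\lambda_1,\lambda_2,\lambda_3):R\to\F^3$ is injective, hence bijective. All three $X^r$ exist, and $\Gamma(\Delta)$ belongs to the third family.

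\smallskip
{\it Case 5: $\dim W\geq4$.} Here $\dim R\leq2$. If $R=0$, then $(*)$ applies at once. Otherwise, by Lemma \ref{small} and $(*)$, it suffices to find linear forms $b_1,b_2,b_3$, not all equal and with sum zero, among which each $\lambda_r$ with $r\in I$ occurs up to sign. Consider the lines spanned by the nonzero $\lambda_r$ with $r\in I$.
\begin{itemize}
\item If there is at most one line, take $(\lambda,-\lambda,0)$ for a suitable $\lambda\neq0$.
\item If there are two, spanned by $\lambda$ and $\lambda'$, and no $\lambda_r$ with $r\in I$ is zero, take $(\lambda,\lambda',-\lambda-\lambda')$.
\item If there are three, take $b_r=\pm\lambda_r$, with the signs of the linear relation between the $\lambda_r$.
\end{itemize}
One possibility remains. After renumbering, $|I|=3$, $\lambda_1=0$, and $(\lambda_2,\lambda_3):R\to\F^2$ is bijective. Then $X^2$ and $X^3$ exist, and $\theta\in\Omega(C_1,C_2,C_3)$ has nonzero second and third rows. If the first row is zero, $\Gamma(\Delta)$ belongs to the third family with $S=\{2,3\}$. If not, we can choose $\beta_{12}$ and $\beta_{13}$ so that (\ref{cond}) holds with $S=\{1,2,3\}$. The resulting group of the third family contains $\Gamma(\Delta)$. \qed

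\medskip\noindent
{\bf Proof of Theorem \ref{main}, sufficiency :} We first attach a triangle to each group of the third family. Let $W_0$ have the basis $v_1,v_2,v_3$ and the form $\theta$.

If $|S|=2$, say $S=\{2,3\}$, let $W=W_0\oplus\F w$, where $\langle v_1,w\rangle=1$ and $w$ is orthogonal to $v_2,v_3$. Let $V_1$ be spanned by $v_1,w$, and let $V_2=V_3$ be spanned by $v_2,v_3$. Then $R=\{(0,x,-x)\mid x\in V_2\}$. Its form is nonzero, $\lambda_1=0$, and $\lambda_2,\lambda_3$ are coordinates on it. By (\ref{cond}) the prescribed form $\beta$ is also nonzero, so the two forms agree up to sign. Hence $\Gamma(\Delta)\simeq\Gamma_{\rm III}$.

If $|S|=3$, let $W=W_0$. We solve (\ref{m}) by putting $m_{rs}=\beta_{rs}+c_{rs}$ with $c_{rs}=c_{sr}$. Then $m_{sr}-m_{rs}=\beta_{rs}$, and we need
$$\sum_{s\neq r}c_{rs}\theta_{rs}=1-\sum_{s\neq r}\beta_{rs}\theta_{rs}\qquad(r=1,2,3).$$
The right sides have sum zero by (\ref{cond}). As $c$ varies, the vector of left sides runs through the span of the $\varepsilon_r-\varepsilon_s$ with $\theta_{rs}\neq0$. No row of $\theta$ is zero, so this span is the whole plane of vectors with sum zero. Thus a solution exists. Let $V_r$ be spanned by $v_r$ and $\sum_sm_{rs}v_s$. This plane is nondegenerate, the vectors (\ref{X}) form a basis of $R$, and $\Gamma(\Delta)\simeq\Gamma_{\rm III}$.

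So each group in the three families comes with a triangle $\Delta$. In every case let $W_0$ be the span of those $v_r$ for which $C_r\neq1$. By Proposition \ref{arith}(ii), we can identify $W_0$ with a subspace of $k_0^*/k_0^{*3}$, for a number field $k_0\ni\omega$, so that these $v_r$ represent the $C_r$ and the form on $W_0$ is a symbol form. If $W_0=0$, take $k_0=\Q(\omega)$.

Identify a basis of a complement of $W_0$ in $W$ with independent variables $t_1,\dots,t_h$, and put $k_1=k_0(t_1,\dots,t_h)$. Then $W\subset k_1^*/k_1^{*3}$. Taking residues along the divisors $t_i=0$ shows that the kernel of the symbol map $\Lambda^2W\to\Br(k_1)$ lies in $\Lambda^2W_0$. There it equals the kernel of the symbol map to $\Br(k_0)$. So the form on $W$ comes from a functional $\xi$ on the $3$-torsion of $\Br(k_1)$.

Choose $w_r\in V_r$ with $\langle v_r,w_r\rangle=1$, and let $D_r$ be the symbol algebra $(v_r,w_r)$ over $k_1$. Then $\xi[D_r]=1$. Let $k_2$ be the function field of the product of the Severi--Brauer varieties of $D_1\otimes D_2^{\rm op}$ and $D_1\otimes D_3^{\rm op}$. By Amitsur's theorem on generic splitting fields \cite{Am2}, applied twice, the kernel of $\Br(k_1)\to\Br(k_2)$ is generated by the classes of these two algebras. The functional $\xi$ vanishes on this kernel. So the $D_r$ become isomorphic over $k_2$, and they do not split.

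Finally let $k=k_2(\mu)$, with $\mu$ a variable, and let $D=D_1\otimes k$. The $\mu$-adic valuation of a nonzero reduced norm of $D$ is divisible by $3$. Hence $A=J(D,\mu)$ is a division algebra. Also $W$ injects into $k^*/k^{*3}$, since $k_1$ is algebraically closed in $k$.

The three presentations of $D$ give elements $i_r,j_r$, and $k(i_r)$ contains a root of unity $\zeta_r$ of order $n_r$ with $j_r\zeta_rj_r^{-1}=\zeta_r^{d_r}$. We obtain three standard subgroups with triangle $\Delta$. Proposition \ref{triangle} embeds the groups of the second and third families in $\PStr(A)$. Proposition \ref{shift}(i) does the same for the first. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{aut} :} An element $sg_a$ of $H$ is an automorphism up to a scalar exactly when it preserves the line through $(1,0,0)$. This means that $a_1=a_2$ in $D^*/k^*$.

Take standard subgroups $F_1=F_2$ and $F_3$, with the same generators for $F_1$ and $F_2$. The elements of $R$ with $x_1=x_2$ are the triples $(x,x,x)$ with $x\in V_1\cap V_3$, and $\beta$ vanishes on them. So the automorphisms in $\widehat\Gamma$ form the group
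\begin{equation}\label{autgroup}
\big((C_1\times C_3)\rtimes(V_1\cap V_3)\big)\times\langle\rho\rangle ,
\end{equation}
where $x$ acts on $C_r$ through $\langle v_r,x\rangle$. For the triangles of the first and second families, which we have just realized in division algebras, these are the groups (i) and (ii).

Conversely, by Theorem \ref{grading} and Lemma \ref{standard}, every finite subgroup of $\Aut(A)$ embeds in a group (\ref{autgroup}). If $C_1$ or $C_3$ is trivial, or if $v_1=\pm v_3$, this group embeds in a group (i), by (\ref{classes}). Otherwise $C_1$ and $C_3$ are nontrivial and have coprime orders.

If $\langle v_1,v_3\rangle\neq0$, the pair $(C_1,C_3)$ is admissible by Proposition \ref{arith}. The two forms $\langle v_1,\cdot\rangle$ and $\langle v_3,\cdot\rangle$ embed $V_1\cap V_3$ in $\F^2$. So we have a subgroup of a group (ii).

If $\langle v_1,v_3\rangle=0$, the two forms have the same kernel on $V_1\cap V_3$. Indeed, a vector killed by the first is a multiple of $v_1$, and so is killed by the second, and conversely. After a flip the two forms agree. Then $C_1\times C_3$ is a single balanced module, and we have a subgroup of a group (i). \qed

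\begin{corollary}\label{jordan}
Let $A$ be an Albert division algebra in characteristic zero. A finite subgroup of $\Aut(A)$ has an abelian normal subgroup of index dividing $9$. A finite subgroup of $\PStr(A)$ has one of index dividing $27$. Neither number can be replaced by a smaller bound valid for all $A$.
\end{corollary}
\begin{proof}
For $\Aut(A)$ the bound is clear from Theorem \ref{aut}. In each of the three families of Theorem \ref{main}, the form $\beta$ vanishes on the common kernel of the $\lambda_r$. The preimage of this kernel in $P(R,\beta)$, multiplied by $C_1\times C_2\times C_3$, is an abelian normal subgroup. Its index is $27$, except that it is $9$ in the third family when $|S|=2$.

Since $7$ is a primitive root modulo $13$, modules of orders $7$ and $13$ form an admissible pair $(C,C')$. The Sylow $3$-subgroup of an abelian normal subgroup is normal, so it centralizes the normal $3$-complement. In the group (ii) and in $\Gamma_{\rm II}(C,C')$, the centralizer of this complement has index $9$ and $27$ respectively.
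\end{proof}

\section{\bf Concluding remarks}
The congruence conditions cannot be omitted. Let $C$ and $C'$ have orders $7\cdot13$ and $19\cdot31$. Each of $C\rtimes\Z/3$ and $C'\rtimes\Z/3$ acts faithfully on an Albert division algebra, but their product does not. The product has no abelian normal subgroup of index at most $3$, so it is not contained in a group (i). If it were contained in a group (ii), one module would have order divisible by $7\cdot13$ and the other by $19\cdot31$, and neither order would be a prime power.

If $k$ contains all roots of unity, no nontrivial balanced module is represented over any extension of $k$. The proof then shows that every finite subgroup of $\Aut(A)$ embeds in $(\Z/3)^3$, and every finite subgroup of $\PStr(A)$ embeds in the group $\Gamma_{\rm I}(1)$ of order $3^6$. Over $\mathbb C$ these two groups are familiar from Alekseevskii's work \cite{Al}, as a Jordan subgroup and its centralizer in the adjoint group of type $E_6$.

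Our theorems classify abstract groups as the field and the algebra vary. They do not say which of these groups act on a given algebra, and they do not describe conjugacy classes. We have not treated fields of positive characteristic.

\end{document}
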